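\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newcommand{\Ex}[1]{\mathbf{E}\left[#1\right]}
\newcommand{\fc}[1]{\langle #1\rangle}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Yp}{Y^{\mathrm{piv}}}
\newcommand{\Yt}{Y^{\mathrm{tr}}}
\allowdisplaybreaks[2]

\title{\bf Competitive Analysis of\\Fully Dynamic Topological Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\normalsize\noindent
Incremental circuit evaluators and compilers keep the nodes of a directed
acyclic graph (DAG) in topological order while edges are inserted and deleted.
With deletions, some inputs force $\Omega(n)$ node moves per update, so the
natural benchmark is the smallest number $\OPT$ of moves that the given input
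admits. We give the first online algorithm that comes within a subpolynomial
factor of this benchmark. On every update sequence of polynomial length it makes
$2^{\O(\sqrt{\log n\log\log n})}\,(\OPT+n)$ moves in expectation, and it takes
polynomial time per update. The bound extends to arbitrary node weights and to
the cost measure of Alpern et al.\ (SODA, 1990). Randomization is necessary:
every deterministic algorithm has competitive ratio at least $n/2$.
\end{abstract}

\section{Introduction}

A dynamic graph algorithm maintains a solution while its input changes. Besides
its running time, one cares about its \emph{recourse}, the amount by which the
solution is changed, since every change has to be passed on to whatever depends
on the solution. For directed graphs, much more is known about the
\emph{incremental} setting, where edges are only inserted, than about the
\emph{fully dynamic} setting, where they are also deleted. This paper studies
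the recourse of topological ordering in the fully dynamic setting.

A topological order of a DAG with $n$ nodes and $m$ edges is a list of the nodes
in which every edge points forward. When a new edge points backward, some nodes
have to be \emph{moved}, that is, taken out of the list and put back elsewhere.
Alpern et al.~\cite{Alpern} introduced this problem for the incremental
evaluation of circuits, and it also arises in compilers and program analysis
(see~\cite{AF,PK}). Their algorithm makes a nearly cheapest repair after each
update. A repair that is cheap now can, however, be expensive later.

For $m$ insertions without deletions, the total time was reduced from
$\O(mn)$~\cite{MNR} to $\O(m^{3/2}\log n)$~\cite{KB}, $\O(m^{3/2})$~\cite{HKMST}
and $\O(n^2\log n)$~\cite{BFGT}, and with randomization to
$\tilde\O(m\sqrt n)$~\cite{BC} and $\tilde\O(m^{4/3})$~\cite{BK}. Chen et
al.~\cite{Chen} detect the first cycle in time $m^{1+o(1)}$, but do not maintain
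an order. Ajwani and Friedrich~\cite{AF} proved that three classical algorithms
need only $\tilde\O(n^2)$ expected time when the edges of a complete DAG arrive
in random order. They also pointed out the lack of good bounds in the presence
of deletions.

No good bound of this absolute kind can exist. If two paths with $n/2$ nodes are
concatenated alternately in one order and in the other, every switch forces
$n/2$ moves. The meaningful question is whether one online algorithm can be
nearly optimal on \emph{every} update sequence, and hence also on average under
every input distribution. This is the question of competitive analysis.
Ramalingam and Reps~\cite{RR} took it up in 1994 and ruled out a constant
competitive ratio. We know of no earlier upper bound that is sublinear in $n$,
and general tools do not give one. Algorithms for metrical task
systems~\cite{BCLL} have ratio $\O(\log^2 n!)$ on the $n!$ orders, and those for
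chasing convex bodies~\cite{AGGT,Sellke} lose a factor linear in the dimension.
Bhattacharya et al.~\cite{BBLS} obtain polylogarithmic competitive recourse for
packing and covering problems. Their ratio grows like $1/\epsilon$ if
constraints may be violated by $\epsilon$, whereas ordering a path of $n$ nodes
in $[0,1]$ needs $\epsilon=\O(1/n)$.

We prove the following results, where
$n^{o(1)}=2^{\O(\sqrt{\log n\log\log n})}$.
\begin{itemize}
\item
  A randomized polynomial-time algorithm serves any $U$ insertions and deletions
  with $n^{o(1)}(\OPT+n)+\O(U/n^C)$ expected moves, for any constant $C$. Here
  $\OPT$ is the number of moves of the best solution that knows all updates in
  advance (cf.\ Theorems~\ref{thm:main} and~\ref{thm:updates}).
\item
  If a move also pays for the edges at the moved node, as in~\cite{Alpern}, the
  expected cost is $n^{o(1)}(\OPT+n+U)$, with $\OPT$ measured in the same way
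  (cf.\ Section~\ref{sec:moves}).
\item
  Every deterministic algorithm has competitive ratio at least $n/2$, and every
  randomized one at least $\Omega(\log n)$ (cf.\ Section~\ref{sec:lower}).
\end{itemize}
Without deletions we have $\OPT=0$, so $n^{1+o(1)}$ moves suffice for any number
of insertions. Algorithms that only move nodes lying between the ends of the new
edge need $\Omega(n\sqrt m)$ moves~\cite{HKMST}. All our bounds concern recourse.
The running time is a polynomial of high degree.

Section~\ref{sec:model} fixes the cost model, and Section~\ref{sec:algo}
describes the algorithm. Section~\ref{sec:tools} analyzes its two building
blocks, Section~\ref{sec:correct} shows that it outputs a topological order, and
Section~\ref{sec:moves} counts its moves. The lower bounds are in
Section~\ref{sec:lower}.

\section{Cost Model}
\label{sec:model}

We allow the graph to change arbitrarily in each step. The input is a sequence
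of DAGs $G_1,\dots,G_T$ with node sets $V_1,\dots,V_T$. It is fixed in advance
(the adversary is oblivious) and revealed one graph at a time. Each node $u$ is
present during one interval of steps and arrives with a weight $\kappa_u>0$. Let
$W:=\sum_u\kappa_u$.

In step $t$ a solution gives the nodes of $V_t$ distinct \emph{priorities}
$\pi_t(u)$ from a totally ordered set, such that $\pi_t(u)<\pi_t(v)$ for every
edge $u\to v$ of $G_t$. A node $u\in V_{t-1}\cap V_t$ \emph{moves} in step $t$,
at cost $\kappa_u$, if $\pi_t(u)\ne\pi_{t-1}(u)$. This is equivalent to moving
nodes in a list: nodes that keep their priorities keep their relative order, and
a reinserted node can always be given a rational priority between those of its
neighbors. The least total cost of any solution is $\OPT$.

The algorithm is given a number $N\ge\sum_t(|V_t|+1)$. We may assume that $N$
exceeds a large absolute constant, and we use this without further mention. A
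pair $(u,t)$ with $u\in V_t$ is a \emph{copy} of $u$, and $\X_t$ is the set of
all copies from steps $1,\dots,t$. We order the copies by creation, with a fixed
rule for ties. For the analysis we fix an optimal solution. It uses at most $N$
different priorities, which we replace by their ranks. It then becomes a vector
$X\in[N]^{\X_T}$, where $[N]:=\{1,\dots,N\}$.

The algorithm works with guesses about $X$. We associate a variable $x_a\in[N]$
with every copy $a$. In formulas about step $t$, a node $u$ stands for its copy
$(u,t)$. A \emph{forecast} for step $t$ specifies a joint distribution for every
set of at most five variables of $\X_t$, such that
\begin{itemize}
\item the distributions agree on common variables, and
\item with probability one, $x_u\ne x_v$ for distinct $u,v\in V_t$, and
      $x_u<x_v$ for every edge $u\to v$ of $G_t$.
\end{itemize}
The forecasts form a polytope $\PP_t$ with an explicit description of size
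$N^{\O(1)}$. It contains the forecast that puts all mass on $X$. We write $\mu_t$
for the forecast chosen in step $t$, and $\fc f_t$ for the expectation under
$\mu_t$ of a sum $f$ of functions of at most five variables each. The symbol
$\mathbf E$ is reserved for the random choices of the algorithm.

\section{Algorithm}
\label{sec:algo}

The values $\fc{x_u}_t$ are valid priorities, but they may all change in every
step. We instead locate each node at $k$ finer and finer resolutions, each time
relative to a nearby copy, called a \emph{pivot}. \emph{Trackers} replace the
resulting coordinates by values that change little and still increase along
edges. \emph{Selectors} record how much the forecast changes around a node.
Finally, the forecasts are chosen so that all recorded changes can be charged to
$\OPT+W$.

The parameters are
\begin{gather*}
 H:=10\ln N,\qquad k:=\big\lceil\sqrt{\ln N/\ln\ln N}\,\big\rceil,\qquad
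 \omega:=\lceil N^{1/k}\rceil,\\
 D_i:=\omega^{k-i},\qquad r_i:=\tfrac13H^{i-k-1},\qquad
 \eta:=\frac{r_1}{2\omega+2},\\
 \lambda_j:=\eta\,(2H)^{j-k},\qquad \varepsilon:=\lambda_0/H^2,\qquad
 \gamma:=8H^6/r_1,
\end{gather*}
for $0\le i,j\le k$. Each of $\omega$, $1/r_1$, $1/\eta$, $1/\varepsilon$ and
$\gamma$ is $2^{\O(\sqrt{\log N\log\log N})}$. The set of \emph{scales} is
$\RR:=\{2^{-j}\mid 0\le j\le\lceil2\log_2N\rceil\}$, so $|\RR|\le H$.

\paragraph{Selectors.}
A selector belongs to a node $u$ and runs during an interval of steps. It has a
temperature $r\in(0,1]$, a slack $\delta\in(0,\frac12]$, and a set of at most
$2N$ options that can only grow. In step $t$, option $o$ has a \emph{loss}
$\ell_{t,o}(x)\in[0,2]$. This is a function of $x_{(u,t)}$ and at most three
further variables, where neither the function nor the further variables depend
on $t$. In all our selectors, some option has $\fc{\ell_{t,o}}_t\le2r$. The
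\emph{target} $\varphi_t$ is the distribution on the options that is
proportional to $\exp(-\fc{\ell_{t,o}}_t/r)$. Hence
\begin{equation}\label{eq:tail}
 \varphi_t(o)\le\exp\big(2-\fc{\ell_{t,o}}_t/r\big).
\end{equation}

The selector keeps a distribution $w_t$ that follows the target lazily. We set
$w_{t-1}(o):=0$ if $o$ is new in step $t$, and in the first step all options are
new. In the first step $w_t:=\varphi_t$. In later steps $w_t(o)$ is the point of
the interval
$[\alpha e^{-\delta}\varphi_t(o),\,\alpha e^{\delta}\varphi_t(o)]$ nearest to
$w_{t-1}(o)$, where $\alpha\in[e^{-\delta},e^\delta]$ is chosen to make
$\sum_ow_t(o)=1$. Such an $\alpha$ exists because the sum is continuous in
$\alpha$, at most $1$ for $\alpha=e^{-\delta}$, and at least $1$ for
$\alpha=e^\delta$. Thus
\begin{equation}\label{eq:lazy}
 e^{-2\delta}\varphi_t(o)\le w_t(o)\le e^{2\delta}\varphi_t(o).
\end{equation}
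The \emph{variation} and the \emph{bet} of the selector in step $t$ are
\[
 \var_t:=\sum_o|w_t(o)-w_{t-1}(o)|,\qquad
 b_t(x):=\sum_o\big(w_t(o)-w_{t-1}(o)\big)\,\ell_{t,o}(x).
\]

\paragraph{Pivots.}
For each \emph{level} $i\in[k]$, every node $u$ runs a \emph{pivot selector} as
long as it is present. Its temperature is $r_i$ and its slack is $\frac12$. Its
options are the copies $a\in\X_t$, with loss $\min\{1,|x_u-x_a|/D_i\}$. Omitting
$t$, we write $\rho_i(u,a)$ for the expected loss and $\varphi_i^u$, $w_i^u$ for
the two distributions. For each level $i$ and copy $a$ we draw, once and
independently, a uniform $\xi_{i,a}\in(0,1]$. The pivots of $u$ are
\[
 A_i(u):=\{a\in\X_t\mid \xi_{i,a}\le H^2\,w_i^u(a)\}.
\]
We add $A_0(u):=\{\bot\}$, where $x_\bot$ is the constant $0$.

\paragraph{Trackers.}
There is a tracker for every triple $(i,c,a)$ with $i\in[k]$. Its \emph{members}
in step $t$ are the nodes $u$ with $c\in A_{i-1}(u)$ and $a\in A_i(u)$. A maximal
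interval of steps in which $u$ is a member is a \emph{stay} of $u$.

For $z\in[N]$, let $\bar z$ be the point of $[x_c-D_{i-1},\,x_c+D_{i-1}]$ nearest
to $z$. Define
\begin{equation}\label{eq:feature}
 F(z):=\frac{\bar z-x_c}{D_i}-\min\Big\{1,\frac{|\bar z-x_a|}{D_i}\Big\}
       +\frac{r_i\,z}{N},
 \qquad g(z):=\frac{F(z)+\omega+1}{2\omega+2}.
\end{equation}
The first two terms of $F$ together are nondecreasing in $z$. So $g$ takes
values in $[0,1]$, and $g(z+1)-g(z)\ge\eta/N\ge N^{-2}$. Put $g_y:=g(x_y)$ for a
copy $y$, and $g_*:=0$ for an extra symbol $*$. Let
\[
 q_t(y):=\fc{g_y}_t,\qquad d_t(y,y'):=\fc{\,|g_y-g_{y'}|\,}_t.
\]
The function $d_t$ obeys the triangle inequality, since each instance of it
involves at most five variables. For distinct $u,v\in V_t$ we have
\begin{equation}\label{eq:edge}
 d_t(u,v)\ge N^{-2},\quad\text{and}\quad
 q_t(v)-q_t(u)=d_t(u,v)\ \text{ if $u\to v$ is an edge.}
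\end{equation}

During each stay, $u$ runs a new \emph{tracking selector} for every scale
$r\in\RR$, with temperature $r$ and slack $\varepsilon$. Its options are the
pairs $(y,\sigma)$ with $\sigma=\pm1$, where $y\in\X_t$ if $r<1$, and $y=*$ if
$r=1$. The loss of $(y,\sigma)$ is
\[
 |g_u-g_y|+\sigma\,(g_u-g_y)/H.
\]

The tracker outputs a value $p_t(u)$ for each member. Write $t$ in base $\omega$
and let $j\le k$ be its number of nonzero digits. The \emph{parent} $s$ of $t$
results from setting the lowest nonzero digit to zero. For a node $u$ that is a
member throughout $[s,t]$, a scale is \emph{stable} if the selector of $u$ for
this scale has $\sum_{s<\tau\le t}\var_\tau\le\varepsilon$. Let $\beta_u$ be the
sum of the scales that are not stable. Let $I_t$ be the set of nodes that are
members throughout $[s,t]$ and for which scale $1$ is stable; if $s=0$, this set
is empty. Then $p_t(u):=q_t(u)+e_t(u)$, where $e_t(u)$ is the point of
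$[-\lambda_j,\lambda_j]$ nearest to
\begin{equation}\label{eq:ext}
 \min_{v\in I_t}\big\{p_s(v)-q_t(v)+\lambda_j\big(\beta_v+d_t(u,v)\big)\big\}.
\end{equation}
If $I_t$ is empty, $e_t:=0$. Formula~\eqref{eq:ext} is McShane's Lipschitz
extension~\cite{McShane} with an allowance $\beta_v$, and the schedule of parents
is that of the logarithmic method~\cite{BS}.

\paragraph{Priorities.}
We draw one more independent uniform number $\theta\in[0,1)$. The \emph{score} of
a member $u$ of tracker $(i,c,a)$ is
\begin{equation}\label{eq:score}
 \psi_{i,c}(u,a):=\frac{2\omega+2}{r_i}\,p_t(u)-\ln\xi_{i,a}+\theta.
\end{equation}
For a node $u$, put $c_0:=\bot$. For $i=1,\dots,k$, let $(h_i,c_i)$ be the
lexicographically largest pair
$(\lfloor\psi_{i,c_{i-1}}(u,a)\rfloor,\,a)$ with $a\in A_i(u)$. The priority of
$u$ is
\[
 \pi_t(u):=(h_1,c_1,\dots,h_k,c_k),
\]
and priorities are compared lexicographically. Each level is an order-preserving
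variant of clustering by exponential shifts~\cite{MPX}.

This rule is used only if step $t$ is \emph{good}. That means that
$\xi_{i,a}\ge N^{-5}$ for all $i$ and all $a\in\X_t$, and that for every
$u\in V_t$ and every $i$ some copy $a$ has $\xi_{i,a}\le H\varphi_i^u(a)$. In a
bad step, selectors and trackers run as usual, but we output priorities that
realize an arbitrary topological order of $G_t$.

\paragraph{Forecasts.}
Let $B_t$ be the weighted sum of the bets of all selectors running in step $t$.
A pivot selector of $u$ has weight $\gamma\kappa_u$ in this sum, and a tracking
selector of $u$ has weight $\kappa_u$. We identify $B_t$ with its vector of
coefficients, so that $\fc{B_t}_t=B_t\cdot\mu_t$. Given the input, $B_t$ is
determined by $\mu_1,\dots,\mu_t$ and the numbers $\xi$.

We choose $\mu_t$ so that this bet gains almost nothing in expectation, whatever
$X$ is. This is the principle of defensive forecasting~\cite{VTS}. We implement
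it by gradient steps, as Farina and Perdomo do for online
multicalibration~\cite{FP}. Fix a bound $M=N^{\O(1)}$ on the diameter of $\PP_t$
and on the Euclidean norm of $B_t/W_t$, where $W_t$ is the total weight of $V_t$.
Such a bound exists because there are only $N^{\O(1)}$ selectors, options and
coordinates. (If $V_t$ is empty, any forecast will do.) Put $J:=M^4N^2$ and start
from any $\nu_1\in\PP_t$. For $l=1,\dots,J$:
\begin{enumerate}
\item Draw fresh numbers in place of $\xi$. Simulate steps $1,\dots,t$ with these
      numbers and the forecasts $\mu_1,\dots,\mu_{t-1},\nu_l$. Let $B^{(l)}$ be
      the resulting $B_t$.
\item Let $\nu_{l+1}$ be the Euclidean projection of
      $\nu_l+B^{(l)}/(W_t\sqrt J)$ onto $\PP_t$.
\end{enumerate}
Then $\mu_t:=\nu_l$ for a uniformly random $l\in[J]$. This procedure never reads
the actual $\xi$ or $\theta$, so the forecasts are independent of them.

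We count arithmetic on reals, including $\exp$, $\ln$ and uniform sampling, at
unit cost. The projections are convex quadratic programs of polynomial size, and
it suffices to find feasible points within distance $N^{-\O(1)}$ of them. A step
therefore takes time $N^{\O(1)}$. The next three sections prove our main result.

\begin{thm}\label{thm:main}
The algorithm always outputs a topological order, and its expected cost is at
most $2^{\O(\sqrt{\log N\log\log N})}\,(\OPT+W)$.
\end{thm}

\section{Analysis of selectors and trackers}
\label{sec:tools}

The results of this section hold for all forecasts and all values of $\xi$. We
first show that a selector varies only if its node moves in $X$ or its bets pay
off. We then show that the output of a tracker changes only if its selectors
vary.

\begin{thm}\label{thm:selector}
Let $S$ be a selector of $u$ with temperature $r$ and slack $\delta$, and let
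$m_S$ be the number of moves of $u$ in $X$ while $S$ runs. Then
\[
 \delta r\sum_t\var_t\ \le\ Y_S:=H+2m_S+\sum_t\big(b_t(X)-\fc{b_t}_t\big),
\]
where the sums range over the steps in which $S$ runs. In particular,
$Y_S\ge0$.
\end{thm}
\begin{proof}
For a distribution $w$ on the options, define the potential
\[
 \Phi_t(w,x):=\sum_ow(o)\big(\ell_{t,o}(x)+r\ln w(o)\big)+r\ln(2N)\ \ge\ 0.
\]
Let $\Psi_t(x):=\Phi_t(w_t,x)$ in the first step, and
$\Psi_t(x):=\Phi_t(w_t,x)-\Phi_t(w_{t-1},x)$ in later steps. Then $\Psi_t-b_t$
does not depend on $x$.

The values $\Phi_t(w_{t-1},X)$ and $\Phi_{t-1}(w_{t-1},X)$ are equal unless $u$
moves in step $t$, and then they differ by at most $2$. By telescoping,
\begin{equation}\label{eq:real}
 \sum_t\Psi_t(X)\ge-2m_S.
\end{equation}

In the first step $\var_t=1$, and
\[
 \fc{\Psi_t}_t=-r\ln\sum_oe^{-\fc{\ell_{t,o}}_t/r}+r\ln(2N)
 \le2r+r\ln(2N)\le H-\delta r\var_t.
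\]
In a later step, $\fc{\Phi_t(w,\cdot)}_t$ equals
$r\sum_ow(o)\ln(w(o)/\varphi_t(o))$ plus a constant. This is convex in $w$. As
$w_t$ and $w_{t-1}$ both sum to one,
\[
 \fc{\Psi_t}_t\le r\sum_o\big(w_t(o)-w_{t-1}(o)\big)
 \ln\frac{w_t(o)}{\alpha\varphi_t(o)}=-\delta r\var_t.
\]
The equality holds because an entry that grows ends at the lower end of its
interval, and an entry that shrinks ends at the upper end. So
$\sum_t\fc{\Psi_t}_t\le H-\delta r\sum_t\var_t$. Subtracting this
from~\eqref{eq:real} gives the claim.
\end{proof}

Now fix a tracker. Two members that are close to each other have similar
targets. If their selectors hardly vary, they therefore share a copy whose
position relative to both is almost unchanged. The next theorem makes this
precise.

\begin{thm}\label{thm:stable}
Let $s$ be the parent of $t$, and put $\Delta(u):=q_t(u)-q_s(u)$ for $u\in I_t$.
Then $|\Delta(u)|\le\lambda_0$. For distinct $u,v\in I_t$ and
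$L:=d_t(u,v)+\beta_u+\beta_v$,
\[
 d_s(u,v)\le HL\qquad\text{and}\qquad|\Delta(u)-\Delta(v)|\le\lambda_0L.
\]
\end{thm}
\begin{proof}
Let $u,v\in I_t$, possibly equal, and let $r\ge d_t(u,v)$ be a scale that is
stable for both. Write $\varphi^u,w^u$ and $\varphi^v,w^v$ for the distributions
of their selectors of scale $r$. All hidden constants below are absolute. In
every step $\tau$ in which $y$ occurs in an option,
\begin{equation}\label{eq:ratio}
 \ln\frac{\varphi^u_\tau(y,-1)}{\varphi^u_\tau(y,+1)}
 =\frac{2\,(q_\tau(u)-q_\tau(y))}{Hr},
\end{equation}
and the expected loss of $(y,\sigma)$ is at least $d_\tau(u,y)/2$. The same holds
for $v$.

Put $\chi(y):=\varphi^u_t(y,-1)+\varphi^u_t(y,+1)$. Call $y$ \emph{useful} if
$d_t(u,y)\le Hr$ and $\chi(y)\ge1/(4N)$. By~\eqref{eq:tail}, the $y$ that violate
the first condition have total mass at most $2Ne^{2-H/2}\le\frac14$ under $\chi$.
Those that violate the second have mass at most $\frac14$. So the useful $y$ have
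mass at least $\frac12$.

For a useful $y$, Equation~\eqref{eq:ratio} gives
$\varphi^u_t(y,\pm1)=\Omega(\chi(y))$. The expected losses of an option for $u$
and for $v$ differ by at most $2d_t(u,v)\le2r$, so
$\varphi_t^v\ge e^{-4}\varphi_t^u$. By~\eqref{eq:lazy}, all four entries
$w^u_t(y,\pm1)$ and $w^v_t(y,\pm1)$ are $\Omega(\chi(y))$.

By stability,
$\|w^u_t-w^u_s\|_1+\|w^v_t-w^v_s\|_1\le2\varepsilon$. Hence there is a useful $y$
whose four entries change by at most $4\varepsilon\chi(y)$ in total between steps
$s$ and $t$. Each of them then changes by a factor $1\pm\O(\varepsilon)$. In
particular, these options already exist in step $s$. By~\eqref{eq:lazy}, the four
entries of the targets also change by a factor $1\pm\O(\varepsilon)$. Comparing
\eqref{eq:ratio} for $\tau=s$ and $\tau=t$ shows that
\begin{equation}\label{eq:common}
 \text{both $\Delta(u)$ and $\Delta(v)$ equal }\
 q_t(y)-q_s(y)\pm\O(\varepsilon Hr).
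\end{equation}
Moreover, the four entries of the targets are $\Omega(1/N)$ in step $s$.
By~\eqref{eq:tail},
\begin{equation}\label{eq:old}
 d_s(u,v)\le d_s(u,y)+d_s(y,v)\le4r\,(\ln N+\O(1)).
\end{equation}

First take $v=u$ and $r=1$. Then $y=*$, and~\eqref{eq:common} gives
$|\Delta(u)|=\O(\varepsilon H)$, which is at most $\varepsilon H^2=\lambda_0$.

For $u\ne v$, take the smallest scale $r\ge d_t(u,v)$ that is stable for both. It
exists because scale $1$ qualifies. We claim that $r\le2L$. If $r$ is the
smallest element of $\RR$, then $r\le N^{-2}\le d_t(u,v)$ by~\eqref{eq:edge}.
Otherwise the scale $r/2$ is either less than $d_t(u,v)$ or a summand of
$\beta_u+\beta_v$. With $r\le 2L$, the two remaining bounds follow
from~\eqref{eq:old} and~\eqref{eq:common}.
\end{proof}

\begin{thm}\label{thm:tracker}
Every tracker has the following properties.
\begin{enumerate}
\item[(i)] $|p_t(u)-q_t(u)|\le\eta$ for every member $u$.
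\item[(ii)] $p_t(u)\le p_t(v)$ for every edge $u\to v$ between members.
\item[(iii)] The sum of $|p_t(u)-p_{t-1}(u)|$ over the consecutive steps of one
  stay is at most $3k\omega\varepsilon^{-2}\sum_SY_S$, where $S$ ranges over the
  selectors of that stay.
\end{enumerate}
\end{thm}
\begin{proof}
Let $t$ have $j$ nonzero digits and parent $s$. By construction,
$|e_t|\le\lambda_j\le\eta$, which is (i). Taking minima and projecting onto an
interval preserve Lipschitz constants, so
$|e_t(u)-e_t(v)|\le\lambda_jd_t(u,v)$. Together with~\eqref{eq:edge} and
$\lambda_j\le1$, this gives (ii).

For (iii) we first show that
\begin{equation}\label{eq:jump}
 |p_t(u)-p_s(u)|\le\beta_u\qquad\text{for all }u\in I_t.
\end{equation}
On $I_t$ put $f:=p_s-q_t=e_s-\Delta$. The number $s$ has $j-1$ nonzero digits. So
Theorem~\ref{thm:stable} gives $|f(u)|\le\lambda_{j-1}+\lambda_0\le\lambda_j$ and
\[
 |f(u)-f(v)|\le\lambda_{j-1}HL+\lambda_0L
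 \le\lambda_j\big(d_t(u,v)+\beta_u+\beta_v\big).
\]
Hence every term of the minimum~\eqref{eq:ext} is at least
$f(u)-\lambda_j\beta_u$, while the term for $v=u$ equals
$f(u)+\lambda_j\beta_u$. Projecting onto $[-\lambda_j,\lambda_j]$ does not
increase the distance to $f(u)$. Since $p_t(u)-p_s(u)=e_t(u)-f(u)$, this
proves~\eqref{eq:jump}.

Now fix a stay of $u$, and let $\var^r_\tau$ be the variation of its selector of
scale $r$, taken to be $0$ outside the stay. Define
\[
 Z(s,t):=\frac1\varepsilon\sum_{s<\tau\le t}\ \sum_{r\in\RR}r\var^r_\tau.
\]
Let $t$ lie in the stay and have parent $s$. If $Z(s,t)<1$, then the stay does
not begin in $(s,t]$, because a first step has variation $1$, and scale $1$ is
stable. In that case $u\in I_t$, and~\eqref{eq:jump} gives
$|p_t(u)-p_s(u)|\le\beta_u\le Z(s,t)$.

Suppose that $t-1$ also lies in the stay. We claim that
\[
 |p_t(u)-p_{t-1}(u)|\le3Z(s,t).
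\]
If $Z(s,t)\ge1$, this holds because all outputs lie in $[-1,2]$. Otherwise, note
that every number in $(s,t]$ has its parent in $[s,t)$. Following parents from
$t-1$ thus splits $(s,t-1]$ into intervals, and the previous paragraph applies to
each of them. So both $p_{t-1}(u)$ and $p_t(u)$ are within $Z(s,t)$ of $p_s(u)$.

Finally, a given $\tau$ lies in $(s,t]$ for at most $k\omega$ numbers $t$.
Indeed, if the lowest nonzero digit of $t$ has position $l\in\{0,\dots,k-1\}$,
then $t$ is a multiple of $\omega^l$ in $[\tau,\tau+\omega^{l+1})$. The sum in
(iii) is therefore at most
$3k\omega\varepsilon^{-1}\sum_rr\sum_\tau\var^r_\tau$.
Theorem~\ref{thm:selector} with $\delta=\varepsilon$ completes the proof.
\end{proof}

\section{Analysis of the priorities}
\label{sec:correct}

The two ends of an edge may have different pivots. We show that this does no
harm: if the head of an edge lacks the pivot chosen by the tail, then it has
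another pivot with a clearly higher score.

\begin{thm}\label{thm:correct}
In every good step the priorities are well defined and distinct, and
$\pi_t(u)<\pi_t(v)$ for every edge $u\to v$.
\end{thm}
\begin{proof}
We begin with three facts about a node $u$ and a level $i\in[k]$. They
use~\eqref{eq:lazy} with $\delta=\frac12$.
\begin{enumerate}
\item[(a)] Some $a\in A_i(u)$ has $\varphi_i^u(a)/\xi_{i,a}\ge1/H$. Indeed, the
  step is good, and $H\varphi^u_i(a)\le H^2w_i^u(a)$.
\item[(b)] Every $a\notin A_i(u)$ has $\varphi_i^u(a)/\xi_{i,a}\le e/H^2$.
\item[(c)] Every $a\in A_i(u)$ has $\varphi_i^u(a)\ge N^{-5}/(eH^2)$, and hence
  $\rho_i(u,a)\le Hr_i$ by~\eqref{eq:tail}.
\end{enumerate}
By (a), the priorities are well defined. If two nodes $u\ne v$ had the same last
entry $c_k$, then $D_k=1$ and (c) would give
\[
 1=\fc{\min\{1,|x_u-x_v|\}}_t\le\rho_k(u,c_k)+\rho_k(v,c_k)\le2Hr_k=\tfrac23.
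\]
So the priorities are distinct.

Let $u\to v$ be an edge whose ends agree in their first $i-1$ pairs, and let $c$
be their common $c_{i-1}$. It remains to show that the $i$-th pair of $v$ is at
least that of $u$. We drop the indices $i$ and $c$ from the scores.

For every copy $a$, define $\psi^\circ(u,a)$ and $\psi^\circ(v,a)$ as
in~\eqref{eq:score}, but with $q_t$ in place of $p_t$. This makes sense whether
or not the nodes are members of tracker $(i,c,a)$. By~\eqref{eq:edge} we have
$\psi^\circ(u,a)\le\psi^\circ(v,a)$. For members, Theorem~\ref{thm:tracker}\,(i)
gives $|\psi-\psi^\circ|\le r_1/r_i\le1$.

Under the forecast, $|x_v-x_c|>D_{i-1}$ has probability at most $r_i$. For $i=1$
this event is impossible, as $D_0\ge N$. For $i>1$ its probability is at most
$\rho_{i-1}(v,c)\le Hr_{i-1}=r_i$, by (c). So for $z=x_v$, the expectation of the
minimum in~\eqref{eq:feature} is within $r_i$ of $\rho_i(v,a)$. The other terms
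of $F$ do not depend on $a$. Since $\varphi_i^v(a)$ is proportional to
$\exp(-\rho_i(v,a)/r_i)$, there is a number $Q$ such that
\[
 \big|\psi^\circ(v,a)-Q-\ln(\varphi_i^v(a)/\xi_{i,a})\big|\le1
 \qquad\text{for all }a\in\X_t.
\]

Now let $a$ be the pivot that $u$ chooses on level $i$. If $a\in A_i(v)$, then
$\psi(u,a)\le\psi(v,a)$ by Theorem~\ref{thm:tracker}\,(ii), and we are done.
Otherwise, by (b),
\[
 \psi(u,a)\le\psi^\circ(v,a)+1\le Q-2\ln H+3.
\]
By (a), some $a'\in A_i(v)$ has $\psi(v,a')\ge Q-\ln H-2$. As $\ln H\ge6$, we get
$\psi(v,a')\ge\psi(u,a)+1$. So the entry $h_i$ of $v$ exceeds that of $u$.
\end{proof}

\section{Bounding the number of moves}
\label{sec:moves}

So far the forecasts were arbitrary. We now use the way they are chosen. Let
$\Yp$ be the sum of $\kappa_uY_S$ over all nodes $u$ and their pivot selectors
$S$, and let $\Yt$ be the same sum over the tracking selectors. Both are bounded,
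nonnegative random variables.

\begin{thm}\label{thm:forecast}
In every step, $\Ex{B_t(X)-\fc{B_t}_t}\le W/N$.
\end{thm}
\begin{proof}
Let $\nu^*\in\PP_t$ put all mass on $X$. We use the usual analysis of online
gradient steps~\cite{Zinkevich}. Projection onto $\PP_t$ does not increase the
distance to $\nu^*$, so
\[
 \|\nu_{l+1}-\nu^*\|^2\le\|\nu_l-\nu^*\|^2
 -\frac{2}{W_t\sqrt J}\,B^{(l)}\cdot(\nu^*-\nu_l)+\frac{M^2}{J}.
\]
Summing over $l$ and using $\|\nu_1-\nu^*\|\le M$ gives
\[
 \frac1J\sum_{l=1}^JB^{(l)}\cdot(\nu^*-\nu_l)\le\frac{W_tM^2}{\sqrt J}
 \le\frac WN.
\]
Condition on $\mu_1,\dots,\mu_{t-1}$, and let $\bar B(\nu)$ be the mean of $B_t$
over $\xi$ when $\mu_t=\nu$. Each simulation uses fresh numbers, so the left-hand
side has the same expectation as
$\frac1J\sum_l\bar B(\nu_l)\cdot(\nu^*-\nu_l)$, and hence as
$\bar B(\mu_t)\cdot(\nu^*-\mu_t)$. Since the actual $\xi$ is independent of the
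forecasts, this is the expectation of $B_t(X)-\fc{B_t}_t$.
\end{proof}

Call it a \emph{pivot change} of $u$ when a copy enters or leaves one of the sets
$A_1(u),\dots,A_k(u)$. The initial elements count as entering. Let $K$ be the
total number of pivot changes, where those of $u$ have weight $\kappa_u$.

\begin{thm}\label{thm:budget}
Both $\Ex K$ and $\Ex\Yt$ are at most
$2^{\O(\sqrt{\log N\log\log N})}\,(\OPT+W)$.
\end{thm}
\begin{proof}
Condition on all forecasts. This fixes the pivot selectors and leaves the
$\xi_{i,a}$ independent and uniform. In each step, the expected size of $A_i(u)$
is then at most $H^2$, and the expected number of its changes is at most
$H^2\var_t$. Theorem~\ref{thm:selector} with $\delta=\frac12$ yields
\begin{equation}\label{eq:K}
 \Ex K\le\frac{2H^2}{r_1}\,\Ex\Yp.
\end{equation}

A stay of $u$ begins only when a copy enters some $A_i(u)$. One such entry begins
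at most $|A_{i-1}(u)|+|A_{i+1}(u)|$ stays, where $A_{k+1}(u):=\emptyset$. Given
the forecasts, different levels are independent. So the weighted number of stays
has expectation at most $2H^2\,\Ex K$. For the same reason, $u$ is a member of at
most $kH^4$ trackers in expectation in any fixed step. This includes the steps in
which $u$ moves in $X$, since $X$ does not depend on the random choices.

Each node has $k$ pivot selectors, and each stay has at most $H$ selectors. We
add up the definitions of the $Y_S$ with the weights used in $B_t$. By
Theorem~\ref{thm:forecast}, the bets contribute at most $TW/N\le W$. Hence
\[
 \Ex{\gamma\Yp+\Yt}\le\gamma k\,(HW+2\,\OPT)+2H^4\,\Ex K+2kH^5\,\OPT+W.
\]
By~\eqref{eq:K} and the choice of $\gamma$, we have
$2H^4\,\Ex K\le\frac\gamma2\Ex\Yp$. Moving this term to the left bounds $\Ex\Yp$
and $\Ex\Yt$, and then~\eqref{eq:K} bounds $\Ex K$.
\end{proof}

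\begin{proof}[Proof of Theorem~\ref{thm:main}]
The output is valid in good steps by Theorem~\ref{thm:correct}, and in bad steps
by definition.

Given the forecasts, the probability that no copy $a$ has
$\xi_{i,a}\le H\varphi_i^u(a)$ is
$\prod_a\max\{0,1-H\varphi_i^u(a)\}\le e^{-H}$. So a step is bad with probability
at most $kN(N^{-5}+e^{-H})\le N^{-3}$. The moves in bad steps and in the steps
directly after them cost at most $2WTN^{-3}\le W$ in expectation.

In any other step, $u$ moves only if it has a pivot change or if one of its
rounded scores changes within a stay. Trackers do not depend on $\theta$. So over
the choice of $\theta$, a rounded score changes with probability at most
$|p_t(u)-p_{t-1}(u)|/\eta$. By Theorem~\ref{thm:tracker}\,(iii), the expected cost
is at most
\[
 W+\Ex K+\frac{3k\omega}{\eta\,\varepsilon^2}\,\Ex\Yt,
\]
and Theorem~\ref{thm:budget} gives the stated bound.
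\end{proof}

We return to single edge updates. Alpern et al.~\cite{Alpern} measure a repair by
the number of nodes involved plus the number of edges incident to them. Up to a
factor of two, this is the \emph{degree cost}, which charges one plus the current
degree for each moved node.

\begin{thm}\label{thm:updates}
Consider $U$ edge insertions and deletions on an initially edgeless DAG with $n$
nodes, where $U$ is not known in advance. For every constant $C\ge0$ there is a
factor $\Gamma=2^{\O(\sqrt{\log n\log\log n})}$ such that each of the following is
achieved by a randomized algorithm with polynomial update time.
\begin{enumerate}
\item[(i)] The expected number of moves is at most $\Gamma\,(\OPT+n)+\O(U/n^C)$.
\item[(ii)] The expected degree cost is at most $\Gamma\,(\OPT_{\deg}+n+U)$, where
  $\OPT_{\deg}$ is the least degree cost of any solution.
\end{enumerate}
\end{thm}
\begin{proof}
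(i) Use unit weights, and restart the algorithm after every
$\lceil n^{C+2}\rceil$ updates. Then $N=n^{\O(1)}$. There are at most
$1+U/n^{C+2}$ runs, each has $W=n$, and each restart costs at most $n$ moves. The
optima of the runs sum to at most $\OPT$. Now apply Theorem~\ref{thm:main}.

(ii) Restart after every $n^2$ updates. Represent $u$ by a node of weight
$\kappa=1+\deg(u)$, and replace this node by a new one as soon as $1+\deg(u)$
leaves $[\kappa/2,2\kappa]$. A replacement has weight at most $3\kappa$ and
follows at least $\kappa/2$ updates at $u$. A restart creates weight at most
$n^2$. So the total weight over all runs is $\O(n+U)$, which also pays for the
moves at replacements and restarts. For all other moves, the weight and the
degree cost agree up to a factor of two. Again Theorem~\ref{thm:main} applies.
\end{proof}

If an application needs integer priorities in a range of size $\O(n)$, the moves
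of (i) can be passed to a list labeling structure~\cite{IKR}. This multiplies the
number of changed priorities by $\O(\log^2n)$.

\section{Lower bounds}
\label{sec:lower}

Two standard arguments show that neither randomization nor a growing factor can
be avoided. The first is the averaging argument for deterministic online
algorithms, and the second is binary search.

\begin{thm}\label{thm:det}
For every deterministic algorithm, every $n\ge3$ and every $R$, there are $2R$
updates on which the algorithm makes at least $R$ moves while $\OPT\le2R/n$.
\end{thm}
\begin{proof}
Number the nodes $v_0,\dots,v_{n-1}$, with indices modulo $n$. Every order
violates one of the edges $v_j\to v_{j+1}$. In each of $R$ rounds, insert such an
edge for the current order of the algorithm, and delete it again. Each round
forces a move.

Some edge $v_j\to v_{j+1}$ is inserted at most $R/n$ times. The order
$v_{j+1},v_{j+2},\dots,v_j$ satisfies all the other edges. An offline solution
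keeps this order, moves $v_{j+1}$ to the end when that edge is inserted, and moves
it back when the edge is deleted.
\end{proof}

For $R=n^3$, the deterministic algorithm thus makes $n^3$ moves on an input on
which ours makes $n^{2+o(1)}$ in expectation.

\begin{thm}\label{thm:rand}
Let $n$ be a power of two. For every randomized algorithm and every $R$, there is
an input with $\OPT\le R$ on which the algorithm makes at least $\frac R2\log_2n$
moves in expectation.
\end{thm}
\begin{proof}
Build a path on $n-1$ nodes, and let $u$ be the remaining node. In each of $R$
rounds, choose one of the $n$ positions for $u$ along the path uniformly at
random. Insert, one by one, the $\log_2n$ edges between $u$ and the path that a
binary search for this position would find, and then delete them. The direction
of each new edge is uniform and independent of the current order, so it forces a
move with probability $\frac12$. An offline solution moves $u$ once per round.
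Some outcome of the choices attains at least the average cost.
\end{proof}

\section{Discussion}

With insertions and deletions, one randomized algorithm is within a factor
$n^{o(1)}$ of the fewest possible moves on every input, up to the additive terms
of Theorem~\ref{thm:updates}. Deterministic algorithms lose a factor $\Omega(n)$.
We did not reach a polylogarithmic ratio, and the gap to the lower bound
$\Omega(\log n)$ is open. Our proof loses a logarithmic factor for each level of
pivots and for each digit in the schedule of the trackers, and balancing this
against $\omega=N^{1/k}$ gives the bound. Nor did we obtain a fast algorithm. It
would be valuable to know whether the total running time, too, can be
$n^{o(1)}(\OPT_{\deg}+n+U)$.

\end{document}
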